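\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pvec}{\mathbf{p}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\Ko}{\mathfrak{K}}
\newcommand{\Koa}{\mathfrak{K}^{(\alpha)}}
\newcommand{\Sh}{S^{\star}}
\newcommand{\Jh}{J^{\star}}
\newcommand{\Ph}{P^{\star}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\psump}{\mathrm{p}}

\title[A short proof of multirectangular positivity]
{Shifted Schur functions in multirectangular coordinates:
a short proof of positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{shifted symmetric functions, multirectangular coordinates,
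branching rule, Jack polynomials.}
\subjclass[2020]{Primary: 05E05.}

\begin{document}

\begin{abstract}
Alexandersson and F\'eray proved that shifted Schur functions and normalized
Kostka numbers expand nonnegatively in falling factorials of multirectangular
coordinates. We give a short proof, which starts from the determinantal
definition and uses no representation theory. The coefficients are read off
from products of two matrices with nonnegative integer entries.

The argument extends to the Jack setting. There it reproves their theorem on
one-part partitions, and gives the positivity they conjectured after
specialization at any real $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

Partitions are identified with their Young diagrams and are padded with zeros
when needed. We write $\NN=\{0,1,2,\dots\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$.

\subsection{Shifted symmetric functions}
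The \emph{shifted Schur function} of Okounkov and Olshanski \cite{OOSchur}
attached to a partition $\mu$ is given, in $N\ge\ell(\mu)$ variables, by
\begin{equation}\label{EqDefS}
\Sh_\mu(x_1,\dots,x_N)=
\frac{\det\big((x_i+N-i)_{\mu_j+N-j}\big)}{\det\big((x_i+N-i)_{N-j}\big)}.
\end{equation}
It is $0$ for $N<\ell(\mu)$, and an empty determinant equals $1$. Taking the
parts of a diagram $\la$ as variables defines $\Sh_\mu(\la)$.

A second family was introduced by Alexandersson and F\'eray \cite{AF}. Let
$K^\la_\tau$ count semi-standard tableaux of shape $\la$ and type $\tau$. For
$\mu\vdash k$ and $\la\vdash n$, they set
\[
\Ko_\mu(\la)=(n)_k\,\frac{K^\la_{\mu1^{n-k}}}{K^\la_{1^n}}
\quad\text{if } n\ge k,
\qquad \Ko_\mu(\la)=0\quad\text{if } n<k.
\]

\subsection{Multirectangular coordinates}
Fix $d\ge1$. For $\pvec,\rvec\in\NN^d$, let $\rvec^\pvec$ be the diagram made,
from top to bottom, of $p_i$ rows of length $r_i+\dots+r_d$ for $i=1,\dots,d$.
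This is the variant used in \cite{AF} of coordinates due to Stanley
\cite{StanleyRect}. Our aim is a simple proof of the following statement.

\begin{theorem}\label{ThmSchur}
For every partition $\mu$, both $\Sh_\mu(\rvec^\pvec)$ and
$\Ko_\mu(\rvec^\pvec)$ are polynomials in $\pvec$ and $\rvec$. They are linear
combinations, with nonnegative integer coefficients, of the products
\[
\prod_{i=1}^d\binom{p_i}{a_i}\binom{r_i}{b_i}\qquad(a_i,b_i\in\NN).
\]
In particular, their coefficients in the falling factorial basis
$\prod_i(p_i)_{a_i}(r_i)_{b_i}$ are nonnegative rational numbers.
\end{theorem}

The last sentence is the first main result of Alexandersson and F\'eray
\cite[Theorem 1.2]{AF}.

\subsection{Jack analogues}
The two families have deformations $\Jh_\mu$ and $\Koa_\mu$ depending on the
Jack parameter $\alpha$; see Section~\ref{SectJack} for the definitions. Call a
rational function of $\alpha$ \emph{subtraction-free} if it is a quotient of
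two elements of $\NN[\alpha]$. Our proof also yields the next theorem.

\begin{theorem}\label{ThmJack}
For every partition $\mu$, both $\Jh_\mu(\rvec^\pvec)$ and
$\Koa_\mu(\rvec^\pvec)$ are polynomials in $\pvec$ and $\rvec$. Their
coefficients in the falling factorial basis
\begin{enumerate}
\item are subtraction-free, hence nonnegative at every real $\alpha>0$;
\item are polynomials in $\alpha$ with nonnegative rational coefficients when
$\mu$ has one part.
\end{enumerate}
\end{theorem}

Part (2) is their second main result \cite[Theorem 1.5]{AF}. Part (1) is a weak
form of \cite[Conjecture 1.4]{AF}, and appears to be new. It contains the zonal
case $\alpha=2$, which was left open in \cite[Section 4]{AF}.

\subsection{Methods}
We walk along the boundary of the diagram, from bottom left to top right. We
remember the abscissa $x$ and the list $\la$ of rows already built. A
horizontal step increases $x$ by one, and a vertical step puts a row of length
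$x$ on top of $\la$. The one idea of the proof is to follow the quantities
\[
(x-\mu_1)_j\,\Sh_\mu(\la)
\]
along this walk. Each step acts on them by the identity plus a nonnegative
nilpotent matrix (Proposition~\ref{PropMatrices}). The binomial theorem then
gives the required expansion.

\subsection{Discussion}
The only earlier proofs that we know of are those of \cite{AF}.
\begin{itemize}
\item In the Schur case, that paper starts from the formula for symmetric group
characters conjectured by Stanley and proved in \cite{Feray,FeraySniady}. It
converts this into a signed formula for $\Sh_\mu$, resums twice over
set-partitions, and shows that the resulting character sums are nonnegative by
means of quasi-idempotents of the group algebra.
\item In the one-part Jack case, it starts from the formula of Knop and Sahi
\cite{KnopSahi}, transforms it by a bijection with five cases, and then groups
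sets of boxes according to their skeleton.
\end{itemize}
We need none of these steps, and one argument serves for both results.

Our main input is the branching rule, which is the one-row form of the tableau
formula \cite[Theorem 11.1]{OOSchur}. Morales and Zhu
\cite[Proposition 3.4]{MoralesZhu} observed that each term of that formula is
nonnegative when evaluated on a diagram. Their statement concerns values,
whereas we need coefficients. Operators adding one row at a time were used by
Ben Dali and Do\l\k{e}ga \cite{BenDaliDolega} to prove a different positivity
property, Lassalle's conjecture on Jack characters. Finally, expanding a
product of unipotent elements along a word is a classical device in the
combinatorics of subwords \cite[Chapter 6]{Lothaire}.

\subsection{Outline of the paper}
Section~\ref{SectPrelim} recalls two known identities, with proofs.
Theorem~\ref{ThmSchur} is proved in Section~\ref{SectSchur}.
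Section~\ref{SectJack}, on which that proof does not depend, treats Jack
polynomials.

\section{Preliminaries}\label{SectPrelim}

\subsection{The branching rule}
The box $s$ in row $u$ and column $v$ has \emph{content} $c(s)=v-u$. We write
$\nu\prec\mu$ if $\mu_1\ge\nu_1\ge\mu_2\ge\nu_2\ge\cdots$; this allows
$\nu=\mu$. If $\la$ is a finite list, $(x,\la)$ denotes the list obtained by
placing $x$ in front of it. The following lemma is equivalent to
\cite[Theorem 11.1]{OOSchur}, and its proof is the standard one by column
operations.

\begin{lemma}\label{LemBranching}
For every partition $\mu$ and every finite list $\la$,
\[
\Sh_\mu(x,\la)=\sum_{\nu\prec\mu}\Sh_\nu(\la)\prod_{s\in\mu/\nu}\big(x-c(s)\big).
\]
\end{lemma}

\begin{proof}
Treat $(x,\la)=(x_1,\dots,x_N)$ as a list of indeterminates. Both sides vanish
if $\ell(\mu)>N$, so assume $\ell(\mu)\le N$. Put $y_i=x_i+N-i$ and
$m_j=\mu_j+N-j$. The denominator of \eqref{EqDefS} is the Vandermonde product
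$\prod_{i<j}(y_i-y_j)$.

In the numerator, take the factor $(y_1)_{m_j}$ out of column $j$. Then
subtract column $j$ from column $j+1$, for $j=N-1,\dots,1$. The first row
becomes $(1,0,\dots,0)$, and the entry in position $(i,j+1)$ becomes
\[
\sum_{m_{j+1}\le l<m_j}
\left(\frac{(y_i)_l}{(y_1)_l}-\frac{(y_i)_{l+1}}{(y_1)_{l+1}}\right)
=(y_1-y_i)\sum_{m_{j+1}\le l<m_j}\frac{(y_i)_l}{(y_1)_{l+1}}.
\]
The factors $y_1-y_i$ for $i\ge2$ cancel against the denominator. Writing
$l=\nu_j+N-1-j$, the range of summation is $\mu_{j+1}\le\nu_j\le\mu_j$. By
multilinearity in the columns, and with $\nu_N=0$, we obtain
\[
\Sh_\mu(x,\la)=\sum_{\nu\prec\mu}\Sh_\nu(\la)
\prod_{j=1}^N\frac{(x+N-1)_{\mu_j+N-j}}{(x+N-1)_{\nu_j+N-j}}.
\]
The $j$-th quotient is the product of $x-c(s)$ over the boxes in row $j$ of
$\mu/\nu$.
\end{proof}

On the empty list and on the list $(0)$, the function $\Sh_\mu$ equals $1$ if
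$\mu=\emptyset$ and $0$ otherwise. By the lemma and induction, trailing zeros
in $\la$ therefore do not affect $\Sh_\mu(\la)$.

\subsection{Change of basis}
The next identity appears in \cite[Section 2.6]{AF}. We repeat its derivation,
including that of the formula \eqref{EqDim}, which is
\cite[Theorem 8.1]{OOSchur}; compare \cite[Section 3.1]{MoralesZhu}.

\begin{lemma}\label{LemKostka}
For $\mu\vdash k$, we have $\Ko_\mu=\sum_{\nu\vdash k}K^\nu_\mu\,\Sh_\nu$.
\end{lemma}

\begin{proof}
Let $\la\vdash n$ and $\nu\vdash k$, take $N\ge\max(n,k)$, and consider the
numerator of $\Sh_\nu(\la)$ in \eqref{EqDefS}. If $\la_t<\nu_t$ for some $t$,
its entries with $i\ge t\ge j$ all vanish, so $\Sh_\nu(\la)=0$. This settles
the case $n<k$.

If $\nu\subseteq\la$, Aitken's formula \cite[Corollary 7.16.3]{EC2} gives the
number of standard tableaux of shape $\la/\nu$ as
$f^{\la/\nu}=(n-k)!\,\det\big(1/(\la_i-\nu_j-i+j)!\big)$, where $1/m!=0$ for
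$m<0$. As $(y)_m=y!/(y-m)!$, the numerator equals
$\frac{f^{\la/\nu}}{(n-k)!}\prod_i(\la_i+N-i)!$. The denominator is the case
$\nu=\emptyset$, whence
\begin{equation}\label{EqDim}
\Sh_\nu(\la)=(n)_k\,f^{\la/\nu}/K^\la_{1^n}.
\end{equation}
In a tableau of type $\mu1^{n-k}$, the entries at most $\ell(\mu)$ fill some
shape $\nu\vdash k$, and the other entries are distinct. Hence
$K^\la_{\mu1^{n-k}}=\sum_{\nu\subseteq\la}K^\nu_\mu f^{\la/\nu}$, and
\eqref{EqDim} gives the result.
\end{proof}

\section{The Schur case: proof of Theorem~\ref{ThmSchur}}\label{SectSchur}

\subsection{Two nonnegative matrices}
Fix $k\in\NN$. Vectors and matrices will be indexed by the finitely many pairs
$(\mu,j)$, where $\mu$ is a partition, $j\in\NN$ and $|\mu|+j\le k$. Given a
number $x$ and a finite list $\la$, let $V(x;\la)$ be the column vector with
entries
\[
V_{\mu,j}(x;\la)=(x-\mu_1)_j\,\Sh_\mu(\la).
\]

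\begin{proposition}\label{PropMatrices}
There are nilpotent matrices $A$ and $B$ with entries in $\NN$ such that, for
all $x$ and $\la$,
\[
V\big(x;(x,\la)\big)=(I+A)\,V(x;\la),\qquad V(x+1;\la)=(I+B)\,V(x;\la).
\]
\end{proposition}

\begin{proof}
Since $(z+1)_j=(z)_j+j\,(z)_{j-1}$, the second identity holds with
$B_{(\mu,j),(\mu,j-1)}=j$ and all other entries zero. This matrix is nilpotent.

For the first identity, Lemma~\ref{LemBranching} gives
\begin{equation}\label{EqStep}
V_{\mu,j}\big(x;(x,\la)\big)=V_{\mu,j}(x;\la)+
\sum_{\substack{\nu\prec\mu\\ \nu\ne\mu}}
\bigg[(x-\mu_1)_j\prod_{s\in\mu/\nu}\big(x-c(s)\big)\bigg]\Sh_\nu(\la).
\end{equation}
Fix $\nu$ and put $z=x-\nu_1$. The boxes of $\mu/\nu$ in row $1$ have contents
$\nu_1,\dots,\mu_1-1$, so their factors join $(x-\mu_1)_j$ to form a single
falling factorial. The bracket is therefore
\[
(z)_{\mu_1-\nu_1+j}
\prod_{\substack{s\in\mu/\nu\\ \text{not in row }1}}(z+e_s),
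\qquad\text{where } e_s=\nu_1-c(s).
\]
Each $e_s$ is a positive integer, because a box of $\mu$ outside row $1$ has
$c(s)<\mu_2\le\nu_1$. Now multiply by the factors $z+e_s$ one at a time, using
\[
(z)_m\,(z+e)=(z)_{m+1}+(m+e)\,(z)_m.
\]
This writes the bracket as $\sum_m A_{(\mu,j),(\nu,m)}\,(x-\nu_1)_m$, with
coefficients in $\NN$ that depend neither on $x$ nor on $\la$. The bracket has
degree $j+|\mu|-|\nu|$, so only pairs with $|\nu|+m\le k$ occur. Let all other
entries of $A$ be zero. Then \eqref{EqStep} is the first identity, and $A$ is
nilpotent because its nonzero entries have $|\nu|<|\mu|$.
\end{proof}

\begin{example}
Take $\mu=(2,1)$ and $j=0$. For $\nu=(2)$, $(1,1)$ and $(1)$, the brackets in
\eqref{EqStep} are respectively
\[
x+1=(x-2)_1+3,\qquad x-1=(x-1)_1,\qquad (x-1)(x+1)=(x-1)_2+3(x-1)_1.
\]
A vertical step thus increases $V_{(2,1),0}$ by
$V_{(2),1}+3V_{(2),0}+V_{(1,1),1}+V_{(1),2}+3V_{(1),1}$.
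\end{example}

\subsection{Positivity in the falling factorial basis}

\begin{proof}[Proof of Theorem~\ref{ThmSchur}]
Let $k=|\mu|$, and start from $x=0$ and the empty list. For $i=d,\dots,1$ in
turn, increase $x$ by $r_i$ and then put $p_i$ copies of $x$ in front of the
list. The final list is $\rvec^\pvec$, so Proposition~\ref{PropMatrices} gives
\[
V(r_1+\dots+r_d;\rvec^\pvec)=
(I+A)^{p_1}(I+B)^{r_1}\cdots(I+A)^{p_d}(I+B)^{r_d}\,V(0;\emptyset).
\]
The vector $V(0;\emptyset)$ has entry $1$ at $(\emptyset,0)$ and $0$ elsewhere.
Expand each power by the binomial theorem and take the entry $(\mu,0)$:
\begin{equation}\label{EqMain}
\Sh_\mu(\rvec^\pvec)=\sum_{\mathbf a,\mathbf b\in\NN^d}
\big(A^{a_1}B^{b_1}\cdots A^{a_d}B^{b_d}\big)_{(\mu,0),(\emptyset,0)}\,
\prod_{i=1}^d\binom{p_i}{a_i}\binom{r_i}{b_i}.
\end{equation}
The coefficients lie in $\NN$, and only finitely many are nonzero since $A$ and
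$B$ are nilpotent. This proves the theorem for $\Sh_\mu$. By
Lemma~\ref{LemKostka}, it also holds for $\Ko_\mu$.
\end{proof}

\section{The Jack case: proof of Theorem~\ref{ThmJack}}\label{SectJack}

Let $\SF\subset\mathbb{Q}(\alpha)$ be the set of subtraction-free functions. It
is closed under sums, products and division by nonzero elements.

\subsection{Jack and shifted Jack polynomials}
We follow \cite[Section VI.10]{Macdonald}. For a box $s$ of $\mu$ with
arm-length $a$ and leg-length $l$, put $h_\mu(s)=\alpha a+l+1$ and
$h'_\mu(s)=\alpha a+l+\alpha$. Let $H_\mu$ and $H'_\mu$ be the products of
these quantities over all boxes of $\mu$. The usual normalizations of Jack
polynomials are related by $J_\mu=H_\mu P_\mu=H'_\mu Q_\mu$. The bases
$(P_\mu)$ and $(Q_\mu)$ are dual for the Jack scalar product. Writing
$[M_\tau]$ for the coefficient of a monomial symmetric function, we have
$[M_{1^n}]J_\la=n!$ for $\la\vdash n$.

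The shifted Jack polynomial $\Ph_\mu$ of \cite{OOJack} has degree at most
$|\mu|$, is symmetric in the variables $x_i-i/\alpha$, and is unaffected by
trailing zeros. It is determined by the conditions
$\Ph_\mu(\mu)=\alpha^{-|\mu|}H'_\mu$ and $\Ph_\mu(\la)=0$ for all other $\la$
with $|\la|\le|\mu|$. For $\mu\vdash k$ and $\la\vdash n$, the functions
studied in \cite{AF} are
\[
\Jh_\mu=H_\mu\Ph_\mu,\qquad
\Koa_\mu(\la)=\frac{[M_{\mu1^{n-k}}]\,J_\la}{(n-k)!},
\]
the latter being $0$ if $n<k$. We quote the analogues of
Lemma~\ref{LemBranching} and of \eqref{EqDim}.

\begin{description}
\item[branching]
For $\nu\prec\mu$, let
\[
\psi_{\mu/\nu}=\prod_s\frac{h_\nu(s)\,h'_\mu(s)}{h'_\nu(s)\,h_\mu(s)}\in\SF,
\]
where $s$ runs over the boxes of $\nu$ whose row meets $\mu/\nu$ and whose
column does not. The monomial coefficients of $P_\mu$ are sums of products of
such weights \cite[Section VI.10]{Macdonald}, so they lie in $\SF$. For $s$ in
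row $u$ and column $v$, put $c_\alpha(s)=v-1-(u-1)/\alpha$. Separating the
first variable in Okounkov's tableau formula (\cite{Okounkov}; see
\cite[Equation (2.4)]{OOJack}) gives
\begin{equation}\label{EqJackBranching}
\Jh_\mu(x,\la)=\sum_{\nu\prec\mu}w_{\mu/\nu}\,\Jh_\nu(\la)
\prod_{s\in\mu/\nu}\big(x-c_\alpha(s)\big),
\qquad w_{\mu/\nu}=\frac{H_\mu}{H_\nu}\,\psi_{\mu/\nu}.
\end{equation}
\item[dimension]
Let $\psump_1=x_1+x_2+\cdots$. For $\nu\vdash k$ and $\la\vdash n$ with
$n\ge k$, \cite[Equation (5.2)]{OOJack} states that
\begin{equation}\label{EqJackDim}
\Ph_\nu(\la)=(n)_k\,
\frac{\langle J_\la,\psump_1^{n-k}P_\nu\rangle}{\langle J_\la,\psump_1^n\rangle}.
\end{equation}
\end{description}

\begin{lemma}\label{LemJackKostka}
For $\mu\vdash k$, we have
$\Koa_\mu=\sum_{\nu\vdash k}\frac{\alpha^k}{H'_\nu}\big([M_\mu]P_\nu\big)\Jh_\nu$.
In particular, $\Koa_{(k)}=\Jh_{(k)}/k!$.
\end{lemma}

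\begin{proof}
Let $\la\vdash n$. Both sides vanish on $\la$ if $n<k$, so assume $n\ge k$. The
operator $D=\partial/\partial\psump_1$ sends a symmetric function $f$ to the
coefficient of $t$ in $f(t,x_1,x_2,\dots)$. Hence $D^nJ_\la=n!$ and
$(n-k)!\,\Koa_\mu(\la)=[M_\mu]D^{n-k}J_\la$. Multiplication by $\psump_1$ has
adjoint $\alpha D$, so \eqref{EqJackDim} reads
$\langle D^{n-k}J_\la,P_\nu\rangle=(n-k)!\,\alpha^k\Ph_\nu(\la)$. Therefore
\[
\frac{D^{n-k}J_\la}{(n-k)!}=\alpha^k\sum_{\nu\vdash k}\Ph_\nu(\la)\,Q_\nu
=\sum_{\nu\vdash k}\frac{\alpha^k}{H'_\nu}\,\Jh_\nu(\la)\,P_\nu,
\]
and we take the coefficient of $M_\mu$. For the last claim, note that
$[M_{(k)}]P_\nu=\delta_{\nu,(k)}$ and $H'_{(k)}=\alpha^kk!$.
\end{proof}

\subsection{Positivity in the falling factorial basis}

\begin{proof}[Proof of Theorem~\ref{ThmJack}]
Repeat Section~\ref{SectSchur} with $\Jh$ in place of $\Sh$, and with
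\eqref{EqJackBranching} in place of Lemma~\ref{LemBranching}. The matrix $B$
and the vector $V(0;\emptyset)$ are unchanged. Since $w_{\mu/\mu}=1$, the term
$\nu=\mu$ still contributes the identity matrix. Each bracket in \eqref{EqStep}
acquires the factor $w_{\mu/\nu}\in\SF$. In row $1$ we have $c_\alpha=c$. For a
box $s$ of $\mu/\nu$ in row $u\ge2$ and column $v$, we have $v\le\mu_2\le\nu_1$,
so
\[
e_s=\nu_1-c_\alpha(s)=(\nu_1-v+1)+(u-1)/\alpha\in\SF.
\]
Thus \eqref{EqMain} holds for $\Jh_\mu$, with a nilpotent matrix $A$ whose
entries lie in $\SF$. The coefficients in Lemma~\ref{LemJackKostka} also lie in
$\SF$, and (1) follows.

If $\mu$ has at most one part, so does every $\nu\prec\mu$. For (2) we may
therefore restrict the index set to such partitions. No factor $z+e_s$ occurs,
and the nonzero entries of $A$ are the weights $w_{(n)/(m)}$ with $m<n$. From
the definition of $\psi$,
\[
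w_{(n)/(m)}=\frac{H_{(n)}}{H_{(m)}}\cdot\frac{H_{(m)}}{H'_{(m)}}\cdot
\frac{H'_{(n)}/H'_{(n-m)}}{H_{(n)}/H_{(n-m)}}
=\binom nm\prod_{i=0}^{n-m-1}(1+i\alpha)\in\NN[\alpha].
\]
So the coefficients of $\Jh_{(k)}=k!\,\Koa_{(k)}$ in \eqref{EqMain} lie in
$\NN[\alpha]$, which proves (2).
\end{proof}

\subsection{Discussion}
The full conjecture \cite[Conjecture 1.4]{AF} asks that, for every $\mu$, the
falling factorial coefficients of $\alpha^{|\mu|-\mu_1}\Jh_\mu(\rvec^\pvec)$
and $\Koa_\mu(\rvec^\pvec)$ be polynomials in $\alpha$ with nonnegative
coefficients. We do not prove this. The obstacle is that the branching weights
have denominators; for instance, $w_{(2,1)/(2)}=(\alpha+2)/(\alpha+1)$.

\end{document}
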